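\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\h{\mathfrak{h}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Convex truncation in hyperbolic products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact totally geodesic submanifold of a finite-volume manifold $M$, with the pair modeled on $(\H^m\times\H^n,\H^{m-1}\times\H^{n-1})$. Cho, Lafont, Miller and Minemyer proved that the complement $M\setminus S$ and the branched covers of $M$ along $S$ are almost non-positively curved. We give a short proof of their theorem. The metrics are given by explicit formulas involving a smoothed version of $\max(s,0)$, and their curvature is bounded using the chain rule and the Bishop--O'Neill formula. When $M$ is a product and $S$ is connected, the same method gives non-positive curvature.
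\end{abstract}

\maketitle

\section{Introduction}

Deleting a totally geodesic submanifold of codimension two, and branching along one, are two classical ways to look for new non-positively curved manifolds. Let $M$ be a complete, finite-volume, non-positively curved manifold, and let $S\subset M$ be such a submanifold, compact and embedded. Write $N=M\setminus S$, and let $X_d$ be a $d$-fold branched cover of $M$ along $S$, when one exists.

\medskip

\noindent{\bf Key Problem:} How much positive curvature, if any, is forced on a complete metric of bounded volume on $N$, or on $X_d$?

\medskip

For real hyperbolic $M$ none is forced, by Gromov--Thurston \cite{GT} for $X_d$ and by Belegradek \cite{Bel} for $N$. Higher rank is different. Stadler \cite{Stadler} found branched covers of products of surfaces, ramified along the diagonal, that carry no smooth metric of non-positive curvature.

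\subsection*{General case}
From now on $(M,S)$ is locally modeled on the standard pair $(\H^m\times\H^n,\H^{m-1}\times\H^{n-1})$, where $m,n\ge2$. We reprove the main theorem of Cho--Lafont--Miller--Minemyer \cite[Thm 1.1]{CLMM}, in the following form.

\begin{theorem}\label{thm:general}
For every $\e>0$,
\begin{enumerate}
\item $N$ has a complete Riemannian metric with sectional curvature $K\le\e$ and volume less than $\Vol(M)$;
\item $X_d$ has a complete Riemannian metric with $K\le\e$ and volume less than $d\Vol(M)$.
\end{enumerate}
\end{theorem}

The volume bounds in \cite{CLMM} are a constant independent of $\e$ in (1), and $d\Vol(M)+\xi$ for any given $\xi>0$ in (2). The two versions are equivalent after rescaling, so only the proof is new. We do not assume that $S$ is connected, that its normal bundle is trivial, or that the cover is cyclic.

Our strategy is that of Fornari--Schroeder \cite{FS} and of \cite{CLMM}: make the metric a local product near $S$, then change it on the flat normal discs. In \cite{CLMM} the first step uses a logarithmic cutoff in polar coordinates. This leads to eigenvalue estimates for a family of $2\times2$ matrices, and to corners at three radii that have to be smoothed with control on two derivatives. One can also flatten the metric with Gromov's local flexibility lemma, proved by B\"ar--Hanke \cite{BH}, which again rests on logarithmic cutoffs.

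We instead lower the logarithm of each warping function by a small multiple of a fixed bump function, and take a smoothed maximum with a constant. The first operation costs a small amount of convexity, and the second costs none. The same smoothed maximum, applied to a conformal factor on the normal disc, then produces both the cusp and the metric on the branched cover. There are no corners to smooth, and the only outside input is the curvature formula for a warped product.

The tool itself is old. Gluing by a bump function and a regularized maximum is a standard device for plurisubharmonic functions, going back to Richberg \cite{Richberg}; see \cite[Ch I, \S5]{Demailly}. Conformal factors at cusps and cone points are truncated in a similar way, with a minimum in place of a maximum, by Topping \cite[\S3.3]{Topping} and Ramos \cite[\S4]{Ramos}.

\subsection*{Product case}
Like \cite{CLMM}, we leave open whether $\e=0$ is possible in general. For products it is possible, and a small change in our formula recovers \cite[Thm 1.2]{CLMM}. Recall that a metric is \emph{$A$-regular} if its curvature tensor and each of the covariant derivatives of that tensor are bounded.

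\begin{theorem}\label{thm:product}
If $M$ is a product of two hyperbolic manifolds and $S$ is connected, then Theorem \ref{thm:general} holds with $\e=0$, and the metric on $N$ can be taken $A$-regular.
\end{theorem}

The assertion about $X_d$ was first proved in \cite{FS}.

\subsection*{Layout of the paper}
Section \ref{sec:curvature} records a curvature bound for warped products and sets up coordinates about $S$. Theorem \ref{thm:general} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:product} in Section \ref{sec:product}.

\section{Curvature formulas}\label{sec:curvature}

\subsection{Warped products}
Let $(B,g_B)$ and $(F,g_F)$ be Riemannian manifolds and let $a$ be a smooth function on $B$. Give $B\times F$ the metric $g_B+e^{2a}g_F$, in which all lengths below are measured. The letters $X,Y$ denote vectors tangent to $B$, and $V,W$ vectors tangent to $F$. We use two standard formulas of Bishop--O'Neill \cite[\S7]{BO}; see also \cite[Props 7.35 and 7.42]{ONeill}.

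First, if $X+V$ and $Y+W$ are unit vectors with $X\perp Y$ and $V\perp W$, then the plane they span has curvature
\begin{equation}\label{eqn:BO}
\begin{split}
K={}&K_B(X,Y)|X|^2|Y|^2-H(X,X)|W|^2-H(Y,Y)|V|^2\\
&+\big(e^{-2a}K_F(V,W)-|da|^2\big)|V|^2|W|^2 .
\end{split}
\end{equation}
Here $H=\nabla_B^2a+da\otimes da$, and terms involving a zero vector are omitted. Second, a function $b$ on $B$, regarded as a function on $B\times F$, has Hessian
\begin{equation}\label{eqn:hessian}
\nabla^2b(X+V,X+V)=\nabla_B^2b(X,X)+\la da,db\ra|V|^2 .
\end{equation}

\begin{lemma}\label{lem:warp}
Let $\e\ge0$. If $K_B\le\e$, $K_F\le0$ and $\nabla_B^2a\ge-\e g_B$, then $g_B+e^{2a}g_F$ has $K\le\e$.
\end{lemma}

\begin{proof}
Given a plane, choose an orthonormal basis $X+V$, $Y+W$ that diagonalizes the squared length of the $F$-component. Then $V\perp W$, and hence $X\perp Y$. By \eqref{eqn:BO},
\[
K\le\e\,(|X|^2+|V|^2)(|Y|^2+|W|^2)=\e.\qedhere
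\]
\end{proof}

Write $\h_j$ for the metric of $\H^j$.

\begin{cor}\label{cor:double}
Let $a,b$ be smooth functions on an open subset of the Euclidean plane, with Hessians at least $-\e$ and with $\la da,db\ra\ge0$. Then
\[
dx^2+dy^2+e^{2a}\h_{m-1}+e^{2b}\h_{n-1}
\]
has $K\le\e$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:warp}, the metric $dx^2+dy^2+e^{2a}\h_{m-1}$ has $K\le\e$. By \eqref{eqn:hessian}, the Hessian of $b$ in this metric is at least $-\e$. Apply Lemma \ref{lem:warp} again.
\end{proof}

\subsection{Coordinates about $S$}\label{sec:coordinates}
Let $x$ and $y$ be the signed distances to $\H^{m-1}\subset\H^m$ and to $\H^{n-1}\subset\H^n$. Put $\zeta=x+iy$ and $r=|\zeta|$. Then $\H^m\times\H^n=\mathbb C\times\H^{m-1}\times\H^{n-1}$, with the symmetric metric
\begin{equation}\label{eqn:model}
g_0=|d\zeta|^2+\cosh^2(x)\,\h_{m-1}+\cosh^2(y)\,\h_{n-1},
\end{equation}
and $r$ is the distance to $\{\zeta=0\}$.

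Fix $0<\eta<1$ less than the normal injectivity radius of $S$. Each component of the $\eta$-tube about $S$ is a quotient of $\{r<\eta\}$ by isometries preserving $\{\zeta=0\}$. The group of all such isometries is generated by the isometries of $\H^{m-1}$ and $\H^{n-1}$, the sign changes of $x$ and $y$ and, if $m=n$, the exchange of the two factors. Therefore a metric
\begin{equation}\label{eqn:ansatz}
e^{2w(r)}|d\zeta|^2+e^{2a(x,y)}\h_{m-1}+e^{2b(x,y)}\h_{n-1}
\end{equation}
descends to the tube whenever $a$ is even in each variable and $b(x,y)=a(y,x)$. All metrics in Section \ref{sec:proof} have this form.

The branched cover $p\colon X_d\to M$ is a $d$-sheeted covering over $N$. Each component of $p^{-1}(S)$ has a branching order $k\ge1$. We use the usual smooth structure on $X_d$, in which that component is covered by charts $(z,q)$, with $z\in\mathbb C$ and $q\in\H^{m-1}\times\H^{n-1}$, where $p$ is given by $(z,q)\mapsto(\zeta,q)=(z^k,q)$.

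\section{Proof of Theorem \ref{thm:general}}\label{sec:proof}

Fix a smooth convex function $\mu\colon\R\to\R$ with
\[
\mu(s)=0\quad(s\le-1),\qquad \mu(s)=s\quad(s\ge1).
\]
For example, convolve $\max(s,0)$ with an even mollifier supported in $[-1,1]$. By convexity, $0\le\mu'\le1$ and $\max(s,0)\le\mu(s)\le\max(s+1,0)$.

\subsection{Flattening the metric near $S$}

\begin{proposition}\label{prop:flatten}
For every $\e>0$ there is a complete metric $g_1$ on $M$ with $K\le\e$ and $\Vol(M,g_1)<\Vol(M)$, which on some tube $\{r\le\rho\}$, $0<\rho<\eta$, has the form
\[
g_1=|d\zeta|^2+h,\qquad h\text{ a constant multiple of }\h_{m-1}+\h_{n-1}.
\]
\end{proposition}

\begin{proof}
Fix a smooth function $\chi\colon\R^2\to[0,1]$ that is a non-increasing function of $r$, equals $1$ at the origin, and vanishes for $r\ge\eta/2$. Choose $C>0$ with $\nabla^2\chi\le C|d\zeta|^2$, and let $t=\e/(3C)$. The function
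\[
\varphi(s)=t\,\mu(1+s/t)-t
\]
is convex, with $0\le\varphi'\le1$ and $\varphi(s)\ge s$. It equals $s$ for $s\ge0$, and equals $-t$ for $s\le-2t$. Set
\[
u_1=\log\cosh x-3t\chi,\qquad u_2=\log\cosh y-3t\chi,\qquad a=\varphi(u_1),\qquad b=\varphi(u_2),
\]
and on the $\eta$-tube define
\[
g_1=|d\zeta|^2+e^{2a}\h_{m-1}+e^{2b}\h_{n-1}.
\]
Where $\chi=0$ this is \eqref{eqn:model}, so $g_1$ extends by $g_0$ to all of $M$. At the origin $u_1=u_2=-3t<-2t$, so $a=b=-t$ on a disc $\{r\le\rho\}$. This gives the product form. We also have
\[
\log\cosh x-3t\le a\le\log\cosh x,
\]
and likewise for $b$, so $e^{-6t}g_0\le g_1\le g_0$. Hence $g_1$ is complete, and its volume is strictly smaller than that of $g_0$, since the two metrics differ near $S$.

It remains to check the hypotheses of Corollary \ref{cor:double}. Since $\log\cosh$ is convex, $\nabla^2u_1\ge-3t\nabla^2\chi\ge-\e|d\zeta|^2$. Hence
\[
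\nabla^2a=\varphi''(u_1)\,du_1\otimes du_1+\varphi'(u_1)\nabla^2u_1\ge-\e|d\zeta|^2,
\]
and the same holds for $b$. Finally, $x\chi_x\le0$ and $y\chi_y\le0$ because $\chi$ is non-increasing in $r$, so
\[
\la da,db\ra=\varphi'(u_1)\varphi'(u_2)\Big(9t^2|d\chi|^2-3t\chi_x\tanh x-3t\chi_y\tanh y\Big)\ge0.\qedhere
\]
\end{proof}

\subsection{Changing the normal discs}
Fix $g_1$, $\rho$ and $h$ as in Proposition \ref{prop:flatten}. Let $v=v(r)$ be a smooth function on the punctured disc $\{0<r\le\rho\}$ such that
\begin{equation}\label{eqn:admissible}
\Delta v\ge0,\qquad \lim_{r\to0}v=\infty,\qquad \int_0^\rho e^{2v}\,r\,dr<\infty .
\end{equation}
For $T\ge1$, put $w=\mu(v-T)$ and
\[
g_{v,T}=e^{2w}|d\zeta|^2+h .
\]
This is a metric on the punctured $\rho$-tube about $S$.

\begin{lemma}\label{lem:disc}
The metric $g_{v,T}$ is non-positively curved and satisfies $g_{v,T}\ge g_1$. Moreover:
\begin{enumerate}
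\item it equals $e^{2(v-T)}|d\zeta|^2+h$ for small $r$;
\item if $T$ is large, it equals $g_1$ for $\rho/2\le r\le\rho$;
\item as $T\to\infty$, the $g_{v,T}$-volume of each component of the punctured tube tends to its $g_1$-volume.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta w=\mu''(v-T)|dv|^2+\mu'(v-T)\Delta v\ge0$. So $e^{2w}|d\zeta|^2$ has Gauss curvature $-e^{-2w}\Delta w\le0$, and its product with $h$ is non-positively curved. The inequality $g_{v,T}\ge g_1$ holds because $w\ge0$. Statement (1) holds where $v\ge T+1$, and (2) holds once $v\le T-1$ on $[\rho/2,\rho]$.

The volume element of $g_{v,T}$ is $e^{2w}$ times that of $g_1$. As $T\to\infty$ we have $w\to0$ pointwise, and $e^{2w}\le1+e^{2v}$ for all $T\ge1$. This bound is integrable, by \eqref{eqn:admissible} and because $S$ has finite volume. So (3) follows by dominated convergence.
\end{proof}

\subsection{The cusps of $N$}

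\begin{proof}[Proof of Theorem \ref{thm:general} (1)]
Take $v=-\log\big(r\log(1/r)\big)$, so that $e^{2v}|d\zeta|^2$ is the Poincar\'e metric of the punctured unit disc. Then $\Delta v=e^{2v}$ and $\int_0^\rho e^{2v}r\,dr=1/\log(1/\rho)$, so \eqref{eqn:admissible} holds.

Define $g$ on $N$ to be $g_{v,T}$ on the punctured $\rho$-tube and $g_1$ elsewhere. By Lemma \ref{lem:disc}, for large $T$ this is a smooth metric with $K\le\e$. Its volume tends to $\Vol(M,g_1)<\Vol(M)$, and so is less than $\Vol(M)$ for large $T$. Finally, $g$ is complete: it dominates the complete metric $g_1$, and a path running into $S$ has infinite length, because
\[
\int_0^\rho e^{v-T}\,dr=e^{-T}\int_0^\rho\frac{dr}{r\log(1/r)}=\infty.\qedhere
\]
\end{proof}

\subsection{Branched covers}

\begin{proof}[Proof of Theorem \ref{thm:general} (2)]
The preimage in $X_d$ of the $\rho$-tube is a disjoint union of tubes, one about each component of $p^{-1}(S)$. Outside these tubes, and on those of branching order $1$, use the metric $p^*g_1$. On a tube of branching order $k\ge2$, use $p^*g_{v,T}$ with
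\[
v=\Big(\frac1k-1\Big)\log r .
\]
This $v$ is harmonic and $e^{2v}r=r^{2/k-1}$, so \eqref{eqn:admissible} holds. For large $T$ the pieces fit together by Lemma \ref{lem:disc} (2). Substituting $\zeta=z^k$ in Lemma \ref{lem:disc} (1), we see that near the branch locus the metric is
\[
e^{-2T}|z|^{2-2k}\,\big|kz^{k-1}dz\big|^2+h=k^2e^{-2T}|dz|^2+h .
\]
It therefore extends across $z=0$, and we obtain a smooth metric on $X_d$ with $K\le\e$. This metric is complete, since $p$ is a proper $1$-Lipschitz map to $(M,g_1)$. By Lemma \ref{lem:disc} (3), its volume tends to $d\Vol(M,g_1)<d\Vol(M)$ as $T\to\infty$.
\end{proof}

\begin{remark}
Compactness of $S$ served only to provide the radius $\eta$. The proof also applies to a non-compact, properly embedded $S$ of positive normal injectivity radius. Such an $S$ has finite volume because $M$ does.
\end{remark}

\section{The case of product lattices}\label{sec:product}

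The only source of positive curvature above is the Hessian of $\chi$. In a product we can let the bump depend on one variable at a time, and the strict convexity of $\log\cosh$ then absorbs its Hessian. Flattening each factor separately is the idea of \cite[\S3]{FS}, and is also used in \cite{CLMM}.

\begin{proof}[Proof of Theorem \ref{thm:product}]
Write $M=M_1\times M_2$. Being connected, $S$ is the image of one product of hyperplanes. Thus $S=S_1\times S_2$, where $S_i\subset M_i$ is a compact, embedded, totally geodesic hypersurface. Take $\eta$ smaller than the normal injectivity radii of $S_1$ and $S_2$ as well.

Let $\chi$, $C$ and $\varphi$ be as in the proof of Proposition \ref{prop:flatten}, but now with $t=1/(3C\cosh^2\eta)$. The even function $u(x)=\log\cosh x-3t\chi(x,0)$ is then convex for $|x|<\eta$, and hence so is $\varphi(u)$. By Lemma \ref{lem:warp}, the metric $dx^2+e^{2\varphi(u)}\h_{m-1}$ is non-positively curved. It descends to the $\eta$-neighborhood of $S_1$, and extends to $M_1$ by the hyperbolic metric.

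Do the same on $M_2$, and let $g_1$ be the product of the two metrics. As before, $e^{-6t}g_0\le g_1\le g_0$, and $g_1=|d\zeta|^2+e^{-2t}(\h_{m-1}+\h_{n-1})$ near $S$. So $g_1$ satisfies the conclusion of Proposition \ref{prop:flatten} with $\e=0$, and the rest of Section \ref{sec:proof} applies unchanged.

Each factor of $g_1$ is hyperbolic outside a compact set, so $g_1$ is $A$-regular. The metric on $N$ equals $g_1$ outside the $\rho$-tube, and for small $r$ it is locally a product of spaces of constant curvature. The region in between is compact, so this metric is $A$-regular too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022); arXiv:1809.05703.

\bibitem{Bel} I. Belegradek, \emph{Rigidity and relative hyperbolicity of real hyperbolic hyperplane complements}, Pure Appl. Math. Q. 8 (2012); arXiv:0711.2324.

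\bibitem{BO} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. 145 (1969), 1--49.

\bibitem{CLMM} H. Cho, J.-F. Lafont, N. Miller and B. Minemyer, \emph{Codimension two complements in hyperbolic products}, arXiv:2611.30926 (2026).

\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier.

\bibitem{FS} S. Fornari and V. Schroeder, \emph{Ramified coverings with nonpositive curvature}, Math. Z. 203 (1990), 123--128.

\bibitem{GT} M. Gromov and W. Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987), 1--12.

\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem{Ramos} D. Ramos, \emph{Smoothening cone points with Ricci flow}, arXiv:1109.5554.

\bibitem{Richberg} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

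\bibitem{Stadler} S. Stadler, \emph{New obstructions to smooth nonpositively curved metrics in dimension 4}, dissertation, Ludwig-Maximilians-Universit\"at M\"unchen, 2014.

\bibitem{Topping} P. Topping, \emph{Uniqueness and nonuniqueness for Ricci flow on surfaces: reverse cusp singularities}, arXiv:1010.2795.

\end{thebibliography}

\end{document}
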